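\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb A}\nc{\BP}{\mathbb P}\nc{\BZ}{\mathbb Z}\nc{\BF}{\mathbb F}
\nc{\CA}{\mathcal A}\nc{\CC}{\mathcal C}\nc{\CF}{\mathcal F}\nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}\nc{\CS}{\mathcal S}\nc{\CY}{\mathcal Y}\nc{\CZ}{\mathcal Z}
\nc{\sD}{\mathsf D}
\nc{\dr}{\mathrm{dR}}\nc{\red}{\mathrm{red}}\nc{\gen}{\mathrm{gen}}\nc{\qf}{\mathrm{qf}}
\nc{\Ran}{\mathrm{Ran}}\nc{\Ranu}{\mathrm{Ran}^{\mathrm{untl}}}
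\nc{\IndCoh}{\on{IndCoh}}\nc{\Perf}{\on{Perf}}\nc{\Dmod}{\on{D-mod}}\nc{\Vect}{\on{Vect}}
\nc{\Maps}{\on{Maps}}\nc{\Spec}{\on{Spec}}\nc{\Fib}{\on{Fib}}
\nc{\Bun}{\on{Bun}}\nc{\Gr}{\on{Gr}}\nc{\id}{\on{id}}
\nc{\colim}{\operatorname*{colim}}
\nc{\ux}{\underline{x}}\nc{\uy}{\underline{y}}\nc{\wh}{\widehat}

\begin{document}

\title{Connections on spaces of generic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a scheme of finite type over a field of any characteristic, and let $\CZ$ be any
prestack over $X_\dr$. We show that every ind-coherent sheaf on the space of sections of $\CZ$
defined away from finitely many unspecified points carries a unique connection. For proper $X$,
a base change of this statement is Rozenblyum's description of D-modules on the space of global
sections by infinitesimal Hecke modifications. That description therefore holds with no
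hypothesis on $\CZ$ and in every characteristic. We also show that it fails, for some $\CZ$,
whenever $X$ is separated but not proper.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a scheme of finite type over a field $k$, and let $\CZ$ be a prestack over its de Rham
prestack $X_\dr$. The sections of $\CZ$ form a moduli space $\CS(\CZ)$. The stacks of $G$-bundles
and of $G$-local systems on $X$ both arise in this way.

Rozenblyum \cite{Ro} proved that a D-module on $\CS(\CZ)$ amounts to an ind-coherent sheaf that is
equivariant for infinitesimal Hecke modifications at all finite subsets of $X$. He assumes that
$k$ is algebraically closed of characteristic $0$, that $X$ is proper and connected, and that $\CZ$
is \emph{sectionally laft}. The last condition asks that $\CZ$ admit deformation theory, that
$\CS(\CZ)$ be locally almost of finite type, and that the cotangent complex of $\CZ$ satisfy a
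finiteness condition along every section.

We remove all the hypotheses on $\CZ$ and on the characteristic. We do so by proving a stronger
statement, in which the sections may have singularities and $X$ need not be proper.

\ssec{Statement of the main result}

\sssec{}
Define the space of \emph{generic sections} of $\CZ$ by
$$\CS^\gen(\CZ)(T):=\colim_F\,\Maps_{/X_\dr}(T\times X_\dr-F,\ \CZ),$$
where $F$ runs over the closed subsets of $T\times X$ that are quasi-finite over the test scheme $T$.
For a prestack $Y$, put $\Dmod(Y):=\IndCoh(Y_\dr)$. In characteristic $p$ these are sheaves with a
stratification, that is, a connection to infinite order.

\begin{thm*}[Theorem \ref{t:main}]
For all $k$, $X$ and $\CZ$, the forgetful functor
$$\Dmod(\CS^\gen(\CZ))\to\IndCoh(\CS^\gen(\CZ))$$
is an equivalence. It remains an equivalence after any base change on $\CS^\gen(\CZ)_\dr$.
\end{thm*}

The full statement is relative to a map $\CZ_1\to\CZ_2$. It also allows larger singular sets, and it
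holds for perfect complexes as well.

\sssec{}
Now let $X$ be proper, and let $\Ranu$ be its unital Ran space. Let $H_{\Ranu}$ be the space of
sections of $\CZ$ defined away from a specified finite subset, formally completed along
$\CS(\CZ)\times\Ranu$. Sheaves on it are sheaves on $\CS(\CZ)\times\Ranu$ that are equivariant for the
infinitesimal Hecke groupoid. Base change along $\CS(\CZ)_\dr\to\CS^\gen(\CZ)_\dr$ gives:

\begin{thm*}[Theorem \ref{t:Hecke}]
For proper $X$ and arbitrary $\CZ$, there is an equivalence
$$\Dmod(\CS(\CZ))\simeq\IndCoh(\CS(\CZ))\underset{\IndCoh(\CS(\CZ)\times\Ranu)}\times\IndCoh(H_{\Ranu}).$$
If $k$ is algebraically closed and $X$ is connected, the same holds for the non-unital Ran space.
\end{thm*}

Under the hypotheses of \cite{Ro}, this is equivalent to the main theorem of that paper, which is
phrased as an isomorphism of monads (Remark \ref{r:monad}).

Properness cannot be dropped from the second theorem (Proposition \ref{p:converse}). The first
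theorem does not need it, because a quasi-finite subset is allowed to run off to infinity.

\ssec{Applications}

\sssec{}
Since the first theorem involves no formal completion, it applies to the full Hecke groupoid. For
every $\CZ$, Hecke-equivariant ind-coherent sheaves on $\CS(\CZ)$ are the same as Hecke-equivariant
D-modules (Corollary \ref{c:full Hecke}). In \cite[Sect. 7.2]{Ro} this comparison is made for the
stack $\Bun_G$ of bundles on a curve, with $G$ reductive.

\sssec{}
The first theorem also converts contractibility statements for D-modules into coherent ones. As an
illustration, we deduce from Gaitsgory's theorem \cite{Ga1} that pullback from $\Bun_G$ to the Ran
Grassmannian is fully faithful on all of $\IndCoh$ (Corollary \ref{c:unif}). This was asked in
\cite[Sect. 7.3]{Ro}.

\ssec{Organization and overview of the proof}

\sssec{}
The proof in \cite{Ro} uses deformation to the normal cone to reduce to tangent complexes. These
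are unavailable here, and our argument is independent of that one.

In Sect. \ref{s:rigid} we introduce \emph{rigid} prestacks. Their sheaves carry unique connections,
and they are closed under finite limits. Sect. \ref{s:generic} sets up spaces of generic sections.
Sect. \ref{s:main} states the main theorem and derives its Ran space form.

\sssec{}
The proof is in Sect. \ref{s:proof}, and it has three steps.

First, the Yoneda lemma reduces an arbitrary $\CZ$ to a constant affine target. A Mayer--Vietoris
argument then reduces to the case where we may remove the fibers of one function $f$ on an open
subset of $X$.

Second, the rational functions $af/(af+b)$, for $[a:b]\in\BP^1$, join $0$ to $1$ in a family with a
\emph{projective} base. Coherent sheaves see $\BP^1$ as contractible. Hence a target that can be
contracted by scaling contributes nothing.

Third, a general target has no scaling action, but a circle of maps into it can be expressed through
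targets that do. For this we use the Poincar\'e lemma in characteristic $0$ and the
Artin--Schreier--Witt cover in characteristic $p$.

Sect. \ref{s:appl} contains the applications and the converse.

\sssec{}
Several ingredients have earlier sources. That regular functions on the space of rational maps to a
group are constant is due to Beilinson and Drinfeld \cite[4.3.13]{BD2}, and the idea of contracting
such spaces is Drinfeld's. The comparison of generic and Ran space models in Sects. \ref{ss:Ran} and
\ref{ss:non-unital} adapts arguments of Barlev \cite{Ba} and Gaitsgory \cite{Ga1} for D-modules. Tao
\cite{Tao} found automatic connections in a different situation, on the Ran space itself.

Imposing a condition on all iterated loop spaces is a device from the theory of left exact
localizations \cite{ABFJ}. The Artin--Schreier cover is used to contract $B\BZ/p$ in \cite{MV}, and
the relation between the circle and Frobenius-fixed Witt vectors is central to \cite{MRT}.

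\ssec{Background and conventions}

\sssec{}
We use derived algebraic geometry as in \cite{GR}, based on animated rings. Categories are
$\infty$-categories. The target $\CZ$ is any accessible presheaf on affine derived schemes over $k$.

\sssec{}
A \emph{test scheme} is an affine derived scheme that is almost of finite type and eventually
coconnective. Test schemes form a category $\CA$, and $\CP$ denotes the category of presheaves of
spaces on $\CA$. We regard all moduli spaces as objects of $\CP$, so that $\IndCoh$ is defined on
them. For prestacks locally almost of finite type this loses nothing, and gives the usual $\IndCoh$.

For $Y\in\CP$ and for a map $Y_1\to Y_2$, put
$$Y_\dr(T):=Y(T_\red),\qquad (Y_1/Y_2)_\dr:=(Y_1)_\dr\underset{(Y_2)_\dr}\times Y_2 .$$
A \emph{nil-isomorphism} is a map that is an isomorphism on reduced test schemes.

\section{Sheaf theories and rigid prestacks}\label{s:rigid}

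\ssec{Sheaf theories}

\sssec{}
Give $\CA$ the topology generated by \'etale covers and finite surjective maps. The word ``local''
refers to this topology. A \emph{local isomorphism} is a map in $\CP$ that becomes invertible after
sheafification; we do not hypercomplete. Since $T_\red\to T$ is a cover, every nil-isomorphism is
locally surjective.

\sssec{}
Let $\sD$ be a functor from $\CA^{\mathrm{op}}$ to categories, extended to $\CP$ by limits. We write
$f^!$ for its pullback functors. An object of $\sD(Y\times W)$ is \emph{constant along $W$} if it is
pulled back from $Y$.

We call $W$ \emph{$\sD$-contractible} if the following holds for every $T\in\CA$: the functor
$\sD(T)\to\sD(T\times W)$ is fully faithful, and an object is constant along $W$ as soon as its
restriction to $T_\red\times W$ is. Passing to limits, $\sD(Y)\to\sD(Y\times W)$ is then fully faithful
for all $Y\in\CP$, and constancy can be tested on reduced test schemes $T\to Y$.

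We call $\sD$ a \emph{sheaf theory} if:
\begin{itemize}
\item[(D1)] $\sD$ is a sheaf on $\CA$;
\item[(D2)] $\BP^1$ is $\sD$-contractible.
\end{itemize}
By (D1), $\sD$ inverts local isomorphisms, and pullback along a locally surjective map is conservative.

\sssec{}
We use the following standard facts about $\IndCoh$ on schemes almost of finite type. It is
convergent, i.e., it is the limit of its values on Postnikov truncations. For proper $f$, the functor
$f^!$ has a left adjoint that satisfies base change. It satisfies descent for \'etale covers and for
finite surjective maps. See \cite[Sects. 3, 4 and 8]{Ga2}.

That reference assumes characteristic $0$. The formalism is constructed over any field in
\cite[Lecture VIII]{Sch}, and these facts have the same proofs. In particular, descent along a finite
surjective $f$ follows from base change and the Barr--Beck--Lurie theorem, once $f^!$ is known to be
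conservative. It is conservative because, by Noetherian induction, the direct images of coherent
sheaves generate.

Convergence and descent give (D1): after any base change, a generating sieve is the realization of
the \v Cech nerve of a cover of one of the two kinds.

\sssec{}\label{sss:homology}
Consider the smallest class of objects $W\in\CP$ that contains the classical proper schemes and is
closed under colimits and local isomorphisms. For such $W$, the functor
$p^!:\IndCoh(T)\to\IndCoh(T\times W)$ has a left adjoint $p_!$ compatible with base change in $T$.
Moreover, $p_!p^!$ is the tensor product with a connective complex $C_\cdot(W)$, and $C_\cdot$ satisfies
the K\"unneth formula. For a proper scheme these assertions follow from base change and Serre duality,
with $C_\cdot(W)=\Gamma(W,\CO_W)^*$. They are preserved by colimits.

\begin{lem}\label{l:contractible}
If $C_\cdot(W)\to k$ is an isomorphism, then $W$ is $\IndCoh$-contractible. In particular, $\IndCoh$
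is a sheaf theory.
\end{lem}

\begin{proof}
The counit $p_!p^!\to\id$ is an isomorphism, so $p^!$ is fully faithful. An object $\CF$ is constant if
and only if the unit $\CF\to p^!p_!\CF$ is an isomorphism. The unit is compatible with restriction to
$T_\red\times W$, and this restriction is conservative.
\end{proof}

\begin{rem}
The functor $\Perf$, with ordinary pullback, is also a sheaf theory over any field. It is convergent
and satisfies derived h-descent \cite{HLP}, which gives (D1). For (D2), use the argument above with
the right adjoint $p_*$ in place of $p_!$.
\end{rem}

From now on we fix a sheaf theory $\sD$.

\ssec{Universal equivalences}

\sssec{}
A map $f:Y\to Y'$ in $\CP$ is a \emph{$\sD$-equivalence} if $\sD(W)\to\sD(W\times_{Y'}Y)$ is an
equivalence for every $W\to Y'$. It suffices to check this for $W\in\CA$.

\begin{lem}\label{l:equiv}\hfill
\begin{enumerate}
\item[(a)] $\sD$-equivalences are stable under base change, composition, and colimits in the category
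of arrows.
\item[(b)] If $f$ and $g\circ f$ are $\sD$-equivalences, so is $g$.
\item[(c)] Whether $f$ is a $\sD$-equivalence depends only on its sheafification.
\item[(d)] If the base change of $f$ along a locally surjective map $Y''\to Y'$ is a $\sD$-equivalence,
so is $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Base change, composition and (b) are immediate. Let $f$ be the colimit of $\sD$-equivalences
$f_i:Y_i\to Y_i'$. Colimits in $\CP$ are universal, so $W\times_{Y'}Y\to W$ is the colimit of the maps
$W\times_{Y'}Y_i\to W\times_{Y'}Y'_i$. These are base changes of the $f_i$, which proves (a).

Part (c) holds because sheafification is left exact and $\sD$ inverts local isomorphisms.

For (d), let $R\subset Y'$ be the image of $Y''$. Every test scheme mapping to $R$ lifts to $Y''$, so the
base change of $f$ to $R$ is a $\sD$-equivalence. As $R\to Y'$ is a local isomorphism, (c) applies.
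\end{proof}

\ssec{Negligible objects}

\sssec{}
Fix $S\in\CA$. A \emph{pointed object over $S$} is a map $\pi:G\to S$ in $\CP$ with a section $e$. Its
loop object and its formal completion are
$$\Omega G:=S\times_GS,\qquad \wh G:=(S/G)_\dr .$$
Both operations commute with finite limits and with base change in $S$. The section $e:S\to\wh G$ is a
nil-isomorphism.

We call $G$ \emph{negligible} if $\Omega^n\wh G\to S$ is a $\sD$-equivalence for all $n\geq0$.

\begin{lem}\label{l:negl}\hfill
\begin{enumerate}
\item[(a)] $G$ is negligible if and only if $\Omega G$ is.
\item[(b)] If two terms of a fiber sequence $G_0\to G_1\to G_2$ are negligible, so is the third.
\item[(c)] Negligible objects are closed under finite limits.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\Omega\wh G\to S$ is a $\sD$-equivalence. This map is the base change of the
nil-isomorphism $e:S\to\wh G$ along itself. By Lemma \ref{l:equiv}(d), $e$ is a $\sD$-equivalence, and by
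Lemma \ref{l:equiv}(b), so is $\wh G\to S$. This proves (a).

For (b), suppose first that $G_0$ and $G_2$ are negligible. The map $\wh G_0\to\wh G_1$ is a base change
of $S\to\wh G_2$, which is a $\sD$-equivalence by the previous paragraph. By Lemma \ref{l:equiv}(b),
$\wh G_1\to S$ is a $\sD$-equivalence. The same argument applies to the iterated loop objects, so $G_1$ is
negligible. The other two cases follow from this one and (a), using the fiber sequences
$\Omega G_2\to G_0\to G_1$ and $\Omega G_1\to\Omega G_2\to G_0$.

Finally, $G_1\times_{G_3}G_2\to G_2$ and $G_1\to G_3$ have the same fiber, so (b) implies (c).
\end{proof}

The next lemma is our only source of negligible objects.

\begin{lem}\label{l:homotopy}
Let $h:\BP^1\times G\to G$ be a family of pointed endomorphisms of $G$ over $S$. Suppose that, as pointed
maps, its member at $[1:0]$ is $\id$ and its member at $[0:1]$ is $e\circ\pi$. Then $G$ is negligible.
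\end{lem}

\begin{proof}
The hypothesis passes to $\Omega^n\wh G$ and is stable under base change in $S$. So we may assume that
$G=\wh G$, and we need only show that $\pi^!:\sD(S)\to\sD(G)$ is an equivalence.

We claim that $h^!\CF$ is constant along $\BP^1$ for each $\CF\in\sD(G)$. By (D2), this can be tested on a
reduced $T\to G$. Such a map factors through $e$. Since $h$ is pointed, its restriction to $\BP^1\times T$
then factors through $T$, which proves the claim.

Thus $h^!$ factors through the fully faithful functor $\sD(G)\to\sD(\BP^1\times G)$. Restricting to the
two given points of $\BP^1$ yields $\id\simeq\pi^!e^!$. We also have $e^!\pi^!\simeq\id$.
\end{proof}

\ssec{Rigid prestacks}

\sssec{}
For $Y\in\CP$ and $y:S\to Y$, the graph of $y$ makes $S\times Y$ a pointed object over $S$. Its formal
completion is $S\times_{Y_\dr}Y$. We call $Y$ \emph{rigid} if this pointed object is negligible for all
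$S\in\CA$ and all $y$.

\begin{lem}\label{l:rigid}\hfill
\begin{enumerate}
\item[(a)] Rigid objects are closed under finite limits.
\item[(b)] If $Y$ is rigid and $Y'\to Y$ satisfies $Y'\simeq(Y'/Y)_\dr$, then $Y'$ is rigid.
\item[(c)] For any map $Y_1\to Y_2$ of rigid objects, $Y_1\to(Y_1/Y_2)_\dr$ is a $\sD$-equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Lemma \ref{l:negl}(c). In (b) we have
$S\times_{Y'_\dr}Y'\simeq S\times_{Y_\dr}Y$.

The map in (c) is a nil-isomorphism. By Lemma \ref{l:equiv}(d), it suffices to consider its base change
along points $S\to Y_1$. That base change is the fiber of the map of pointed objects
$$S\times_{(Y_1)_\dr}Y_1\to S\times_{(Y_2)_\dr}Y_2 .$$
This fiber is its own formal completion, and it is negligible by Lemma \ref{l:negl}(b).
\end{proof}

\section{Prestacks of generic sections}\label{s:generic}

Let $X$ be a scheme of finite type over $k$. Only $X_\dr$ will matter, so we take $X$ to be reduced.

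\ssec{Families of supports}

\sssec{}
A \emph{family of supports} $\Phi$ assigns to each $T\in\CA$ a set $\Phi(T)$ of closed subsets of
$T\times X$. We require that $\emptyset\in\Phi(T)=\Phi(T_\red)$, and that $\Phi$ be stable under finite
unions, under passing to closed subsets, and under preimages along maps $T'\to T$.

Families form a distributive lattice. The meet is the intersection $\Phi\cap\Psi$. The join
$\Phi\vee\Psi$ consists of the closed subsets of sets $F\cup F'$ with $F\in\Phi(T)$ and $F'\in\Psi(T)$.

Let $\Phi_\qf(T)$ consist of the closed subsets that are quasi-finite over $T$. We call $\Phi$
\emph{admissible} if every member of $\Phi_\qf(T)$ belongs to $\Phi$ locally on $T$.

\sssec{}\label{sss:Q}
Let $Q(T,F)$ be a space-valued functor of a test scheme $T$ and a closed subset $F\subset T\times X$,
contravariant in $T$ and covariant for enlarging $F$. Put
$$Q_\Phi(T):=\colim_{F\in\Phi(T)}Q(T,F).$$
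The colimit is filtered, so $Q\mapsto Q_\Phi$ preserves colimits and finite limits. Also,
$(Q_\Phi)_\dr$ is obtained in the same way from the functor $Q(T_\red,F)$.

Let $U_{T,F}\subset T\times X_\dr$ be the open complement of $F$. For a prestack $\CZ$ over $X_\dr$, we
write $\CS_\Phi(\CZ)$ for $Q_\Phi$, where
$$Q(T,F)=\Maps_{/X_\dr}(U_{T,F},\CZ).$$
The family $\{\emptyset\}$ gives $\CS(\CZ)$, and $\Phi_\qf$ gives $\CS^\gen(\CZ)$.

\begin{lem}\label{l:change}
Suppose that $\Phi\subset\Phi'$ and that every member of $\Phi'(T)$ belongs to $\Phi$ locally on $T$. Then
$Q_\Phi\to Q_{\Phi'}$ is a local isomorphism.
\end{lem}

\begin{proof}
Write $Q_\Phi$ as the realization of the simplicial presheaf whose $n$-simplices are chains
$F_0\subset\dots\subset F_n$ in $\Phi(T)$ together with a point of $Q(T,F_0)$. Do the same for $\Phi'$. A
chain lies in $\Phi$ exactly when $F_n$ does. So in each degree our map is a base change of the inclusion
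of presheaves of sets $\Phi\to\Phi'$, which is a local isomorphism.
\end{proof}

\ssec{The Ran space}\label{ss:Ran}

\sssec{}
Let $X$ be separated. Recall that $\Ranu(T)$ is the poset of finite subsets $\ux\subset X(T_\red)$, and that
$\Ran(T)$ is the set of non-empty ones. Let $\Gamma_{\ux}\subset T\times X$ be the union of the graphs. Let
$\Phi_\Ran(T)$ consist of the closed subsets contained in some $\Gamma_{\ux}$. The map
$\ux\mapsto\Gamma_{\ux}$ is cofinal, so colimits over $\Phi_\Ran(T)$ can be computed over $\Ranu(T)$.

\begin{prop}\label{p:Ran adm}
If $X$ is proper, then $\Phi_\Ran$ is admissible.
\end{prop}

\begin{proof}
We may assume that $T$ is reduced. A set $F\in\Phi_\qf(T)$, with its reduced structure, is finite over $T$.
On an \'etale neighborhood of a given $t\in T$, it splits into closed pieces, each with a single point
over $t$. After shrinking the neighborhood, each piece lies in $T\times V$ for an affine open $V\subset X$.
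We may treat the pieces, and the irreducible components of $V$, separately. So assume that
$F\subset T\times V$ with $V$ integral and affine.

Choose a finite surjection $\nu:V\to\BA^d$. Each coordinate of $\nu$ satisfies on $F$ a monic equation over
$\CO(T)$. These equations split after a finite flat cover of $T$. Then $F$ is contained in a finite union
of sets $\{\nu=a\}$, for maps $a:T\to\BA^d$.

Let $V'$ be the normalization of $V$ in a finite normal extension of $k(\BA^d)$ containing $k(V)$. The
automorphisms $g$ of this extension act transitively on the geometric fibers of $V'\to\BA^d$. After a
finite surjective base change, each $a$ lifts to a map $T\to V'$. Then $\{\nu=a\}$ is the union of the
graphs of the composites $T\to V'\xrightarrow{g}V'\to V$.
\end{proof}

\begin{prop}\label{p:Ran contr}
If $k$ is algebraically closed and $X$ is proper and connected, then $\Ran$ is $\IndCoh$-contractible.
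\end{prop}

\begin{proof}
We follow \cite[Sect. 3.4.1]{BD1}. We have $\Ran=\colim_IX^I_\dr$, over non-empty finite sets and
surjections \cite[Sect. 1.2]{Ro}. The map $X^I\to X^I_\dr$ is locally surjective. The terms of its \v Cech
nerve are formal completions of proper schemes, hence colimits of classical proper schemes. So
Sect. \ref{sss:homology} applies to $\Ran$.

The space $H_0(X^I_\dr)$ is a quotient of $H_0(X^I)=k$, and it surjects onto $H_0(\on{pt})$. Hence it equals
$k$, and so $H_0(\Ran)=k$.

Suppose that $n>0$ is minimal with $H:=H_n(\Ran)\neq0$. Let $u$ be the endomorphism of $H$ induced by adding
a fixed point of $X$, so that $u^2=u$. By the K\"unneth formula, $H_n(\Ran\times\Ran)=H\oplus H$, and the union
map acts by $(\alpha,\beta)\mapsto u\alpha+u\beta$. Its composite with the diagonal is the identity, so
$2u=\id$. Thus $u$ is an invertible idempotent, whence $u=\id$ and $H=0$. Now apply
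Lemma \ref{l:contractible}.
\end{proof}

\section{The main result}\label{s:main}

\ssec{Generic sections}

Throughout, $k$ is any field, $X$ is any scheme of finite type over $k$, and $\sD$ is any sheaf theory.

\begin{thm}\label{t:main}
Let $\Phi$ be an admissible family of supports. For every map $\CZ_1\to\CZ_2$ of prestacks over $X_\dr$, the map
\begin{equation}\label{e:main}
\CS_\Phi(\CZ_1)\to\bigl(\CS_\Phi(\CZ_1)/\CS_\Phi(\CZ_2)\bigr)_\dr
\end{equation}
is a $\sD$-equivalence. In particular, $\CS_\Phi(\CZ)\to\CS_\Phi(\CZ)_\dr$ is a $\sD$-equivalence for every $\CZ$.
\end{thm}

The last assertion is the case $\CZ_2=X_\dr$. We prove the theorem in Sect. \ref{s:proof}. First we deduce
its Ran space form.

\ssec{Infinitesimal Hecke modifications}

\sssec{}
Let $X$ be separated. Let $H(T,\ux)$ be a space-valued functor, contravariant in $T$ and covariant in
$\ux\in\Ranu(T)$. It determines three objects:
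\begin{itemize}
\item the categorical prestack $H_{\Ranu}$, whose value on $T$ is the coCartesian fibration over
$\Ranu(T)$ with fibers $H(T,\ux)$;
\item the prestack $H_\Ran$, whose value on $T$ is $\coprod_{\ux\neq\emptyset}H(T,\ux)$;
\item the prestack $H_\gen$, whose value on $T$ is $\colim_{\ux}H(T,\ux)$.
\end{itemize}

An object of $\sD(H_{\Ranu})$ is a system of functors $H_{\Ranu}(T)\to\sD(T)$ compatible with pullback. The
space $H_\gen(T)$ is obtained from $H_{\Ranu}(T)$ by inverting all arrows. Hence $\sD(H_\gen)$ is the full
subcategory of $\sD(H_{\Ranu})$ of systems that invert all arrows.

\sssec{}\label{sss:H}
Fix a map $\CZ_1\to\CZ_2$ over $X_\dr$, and any map $\CY\to\CS(\CZ_1)$ in $\CP$. Write
$Q_i(T,\ux):=\Maps_{/X_\dr}(U_{T,\Gamma_{\ux}},\CZ_i)$, and put
\begin{align*}
Q(T,\ux)&:=Q_1(T,\ux)\underset{Q_2(T,\ux)}\times\CS(\CZ_2)(T),\\
H(T,\ux)&:=\CY(T_\red)\underset{Q(T_\red,\ux)}\times Q(T,\ux).
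\end{align*}
These are the formal punctured sections of \cite[Sect. 4.7]{Ro}. The case described in the introduction is
$\CZ_1=\CZ$, $\CZ_2=X_\dr$ and $\CY=\CS(\CZ)$.

The restriction map $\CY\times\Ranu\to H_{\Ranu}$ is an isomorphism on reduced test schemes. Its \v Cech nerve
is the infinitesimal Hecke groupoid. By (D1), sheaves on $H_{\Ranu}$ are the same as equivariant sheaves on
$\CY\times\Ranu$.

\begin{thm}\label{t:Hecke}
Let $X$ be proper, and let $\CZ_1$, $\CZ_2$ and $\CY$ be arbitrary.
\begin{enumerate}
\item[(a)] Pullback gives an equivalence
$$\sD\bigl((\CY/\CS(\CZ_2))_\dr\bigr)\simeq\sD(\CY)\underset{\sD(\CY\times\Ranu)}\times\sD(H_{\Ranu}).$$
\item[(b)] If $k$ is algebraically closed, $X$ is connected and $\sD=\IndCoh$, the same holds with $\Ran$ in
place of $\Ranu$.
\end{enumerate}
\end{thm}

\sssec{Proof of Theorem \ref{t:Hecke}(a)}\label{sss:proof a}
We first identify the right-hand side with $\sD(H_\gen)$. This step does not use properness.

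The poset $\Ranu(T)$ is contractible. So $\sD(\CY)$ is the full subcategory of $\sD(\CY\times\Ranu)$ of objects
that invert all arrows. The fiber product therefore consists of the objects of $\sD(H_{\Ranu})$ that invert the
arrows coming from $\CY\times\Ranu$. Over a reduced test scheme, all arrows come from there. Since
$\sD(T)\to\sD(T_\red)$ is conservative, such an object inverts all arrows over every $T$.

Now put $Y_i:=\CS_{\Phi_\Ran}(\CZ_i)$. Passing to the filtered colimit over $\ux$ gives
$$Q_\gen\simeq Y_1\times_{Y_2}\CS(\CZ_2),\qquad H_\gen\simeq(\CY/Q_\gen)_\dr .$$
So $H_\gen\to(\CY/\CS(\CZ_2))_\dr$ is a base change of $Q_\gen\to(Q_\gen/\CS(\CZ_2))_\dr$, which is in turn a base
change of $Y_1\to(Y_1/Y_2)_\dr$. The last map is a $\sD$-equivalence by Theorem \ref{t:main} and
Proposition \ref{p:Ran adm}. \qed

\begin{rem}\label{r:monad}
Under the hypotheses of \cite{Ro}, both sides of (a) are monadic over $\IndCoh(\CY)$. The monads are that of
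differential operators and the Hecke monad integrated over the Ran space \cite[Sects. 4.2--4.3]{Ro}. The
equivalence commutes with the forgetful functors, so it amounts to an isomorphism of these monads. This recovers
the main theorem of \cite{Ro}, with its relative and parameterized versions. For general $\CZ$ we do not claim
that the forgetful functors have left adjoints, which is why we state the result for categories.
\end{rem}

\ssec{The non-unital Ran space}\label{ss:non-unital}

\sssec{}
For any functor $H(T,\ux)$, enlarging the finite subset defines an action map
$$a:H_\Ran\times\Ran\to H_\Ran,\qquad((\ux,z),\uy)\mapsto(\ux\cup\uy,z).$$

\begin{prop}\label{p:non-unital}
In the situation of Theorem \ref{t:Hecke}(b), the functor $\sD(H_\gen)\to\sD(H_\Ran)$ is fully faithful for any
$H$. Its essential image contains every $\CF$ for which $a^!\CF$ is constant along $\Ran$.
\end{prop}

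\begin{proof}
Let $H_n$ classify chains $\ux_0\subset\dots\subset\ux_n$ of non-empty subsets together with a point of
$H(T,\ux_0)$. Then $H_0=H_\Ran$ and $|H_\bullet|=H_\gen$. Let $v_i:H_n\to H_0$ be the vertex maps.

Over $H_0$, the map $v_0$ is a retract of the projection $H_0\times\Ran^n\to H_0$. The retraction sends
$(\uy_1,\dots,\uy_n)$ to the chain of successive unions with $\ux_0$. By Proposition \ref{p:Ran contr}, $v_0^!$ is
fully faithful.

Let $\CC^0\subset\sD(H_0)$ consist of the $\CF$ for which $v_1^!\CF\in\sD(H_1)$ lies in the essential image of
$v_0^!$. For such $\CF$, restriction along the degeneracy shows that $v_1^!\CF\simeq v_0^!\CF$. Hence
$v_i^!\CF\simeq v_0^!\CF$ on $H_n$ for all $i$ and $n$. So the full subcategories
$\CC^n:=v_0^!(\CC^0)\subset\sD(H_n)$ form a cosimplicial category.

The degeneracy $\CC^n\to\CC^0$ is left inverse to the equivalence $v_0^!$. It is therefore an equivalence, and
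hence so is every structure map of $\CC^\bullet$. Every object of $\on{Tot}\sD(H_\bullet)$ has its components in
$\CC^\bullet$. We conclude that $\sD(H_\gen)=\CC^0$.

Finally, $v_0$ and $v_1$ are the restrictions of the projection and of $a$ to $H_1\subset H_0\times\Ran$. This
gives the last assertion.
\end{proof}

\sssec{Proof of Theorem \ref{t:Hecke}(b)}
Take $H$ as in Sect. \ref{sss:H}. By Proposition \ref{p:Ran contr}, the fiber product in (b) is the full
subcategory of those $\CF\in\sD(H_\Ran)$ whose pullback to $\CY\times\Ran$ is constant along $\Ran$. It contains
$\sD(H_\gen)$, because $\CY\times\Ran\to H_\gen$ factors through $\CY$.

Conversely, take such an $\CF$. By Proposition \ref{p:Ran contr}, constancy of $a^!\CF$ can be tested on reduced
$T\to H_\Ran$. Such a map lifts to $\CY\times\Ran$, on which $a$ changes only the second coordinate. So $a^!\CF$ is
constant, and $\CF\in\sD(H_\gen)$ by Proposition \ref{p:non-unital}. The fiber product is thus $\sD(H_\gen)$, and
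we conclude as in Sect. \ref{sss:proof a}. \qed

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\ssec{Reduction to an affine target}

\sssec{}
Let $N$ be an affine derived scheme. For a family of supports $\Psi$, put
$$Y_\Psi:=\CS_\Psi(N\times X_\dr),\qquad\text{so that}\qquad Y_\Psi(T)=\colim_{F\in\Psi(T)}\Maps(U_{T,F},N).$$
We will deduce the theorem from the following special case.

\begin{prop}\label{p:affine}
If $\Psi\supset\Phi_\qf$, then $Y_\Psi$ is rigid.
\end{prop}

\sssec{}
Assume the proposition. By Lemma \ref{l:change} and Sect. \ref{sss:Q}, replacing $\Phi$ by $\Phi\vee\Phi_\qf$ changes
the source and target of \eqref{e:main} by local isomorphisms. By Lemma \ref{l:equiv}(c), we may assume that
$\Phi\supset\Phi_\qf$.

Let $\CC$ be the full subcategory of prestacks over $X_\dr$ spanned by all the $U_{T,F}$. The object $\CS_\Phi(\CZ)$
depends only on the presheaf that $\CZ$ represents on $\CC$. For any presheaf $P$ on $\CC$, put
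$$Y(P)(T):=\colim_{F\in\Phi(T)}P(U_{T,F}).$$
The functors $P\mapsto Y(P)$ and $Y\mapsto Y_\dr$ preserve colimits and finite limits. We will show that
\begin{equation}\label{e:presheaf}
Y(P_1)\to(Y(P_1)/Y(P_2))_\dr
\end{equation}
is a $\sD$-equivalence for every map of presheaves $P_1\to P_2$.

\sssec{}
Write $P_2$ as a colimit of representable presheaves $P_{2,i}$. The map \eqref{e:presheaf} for
$P_1\times_{P_2}P_{2,i}\to P_{2,i}$ is the base change of \eqref{e:presheaf} along $Y(P_{2,i})\to Y(P_2)$. The colimit
of these maps is therefore \eqref{e:presheaf}. By Lemma \ref{l:equiv}(a), we may assume that $P_2$ is representable.

With $P_2$ fixed, both sides of \eqref{e:presheaf} preserve colimits in $P_1$. So we may assume that $P_1$ is
representable too. By Lemma \ref{l:rigid}(c), it remains to show that $\CS_\Phi(U)$ is rigid for $U\in\CC$.

\sssec{}
By definition, $U$ is open in $N\times X_\dr$ for some test scheme $N$. Whether a map $U_{T,F}\to N\times X_\dr$ factors
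through $U$ can be checked on field-valued points, hence on $U_{T_\red,F}$. Passing to the colimit over $F$ gives
$$\CS_\Phi(U)\simeq(\CS_\Phi(U)/Y_\Phi)_\dr .$$
So $\CS_\Phi(U)$ is rigid by Proposition \ref{p:affine} and Lemma \ref{l:rigid}(b). This reduces Theorem \ref{t:main}
to Proposition \ref{p:affine}.

\ssec{Reduction to one function}

\sssec{}
Let $V\subset X$ be open, and let $f:V\to\BA^1$ be a function. Let $\Psi_{V,f}(T)$ consist of the closed subsets
$F\subset T\times X$ such that $f$ takes only finitely many values on each geometric fiber of $F\cap(T\times V)$ over
$T$. This is a family of supports.

\begin{prop}\label{p:one}
If $\Psi\supset\Psi_{V,f}$, then $Y_\Psi$ is rigid.
\end{prop}

\sssec{Proof of Proposition \ref{p:affine}, assuming Proposition \ref{p:one}}
Call a family $\Psi$ \emph{good} if $Y_{\Psi'}$ is rigid for all $\Psi'\supset\Psi$. We claim that the intersection of
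two good families is good.

For closed subsets $F_1$ and $F_2$, the open sets $U_{T,F_1}$ and $U_{T,F_2}$ cover $U_{T,F_1\cap F_2}$, and their
intersection is $U_{T,F_1\cup F_2}$. For any families $\Psi_1$ and $\Psi_2$, the operations $\cap$ and $\cup$ map
$\Psi_1(T)\times\Psi_2(T)$ cofinally to $(\Psi_1\cap\Psi_2)(T)$ and $(\Psi_1\vee\Psi_2)(T)$. Zariski descent for $N$
therefore gives
\begin{equation}\label{e:MV}
Y_{\Psi_1\cap\Psi_2}\simeq Y_{\Psi_1}\underset{Y_{\Psi_1\vee\Psi_2}}\times Y_{\Psi_2}.
\end{equation}
Now let $\Psi_1$ and $\Psi_2$ be good, and let $\Psi'\supset\Psi_1\cap\Psi_2$. Then
$\Psi'=(\Psi'\vee\Psi_1)\cap(\Psi'\vee\Psi_2)$. By \eqref{e:MV}, $Y_{\Psi'}$ is a fiber product of rigid objects, so it is
rigid by Lemma \ref{l:rigid}(a). This proves the claim.

Choose a finite affine open cover $\{V_i\}$ of $X$, and a finite non-empty set of algebra generators $f_{ij}$ of each
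$\CO(V_i)$. A subset of a geometric fiber of $V_i$ is finite exactly when every $f_{ij}$ takes finitely many values on
it. Hence
$$\Phi_\qf=\bigcap_{i,j}\Psi_{V_i,f_{ij}}.$$
Each term is good by Proposition \ref{p:one}, so $\Phi_\qf$ is good. \qed

\ssec{A cover of the jet space}

\sssec{}
Let $x$ be the coordinate on $\BA^1$. For an affine scheme $B$, let $J(B)$ be the Weil restriction of $B\times\BA^1$
along $\BA^1\to\BA^1_\dr$. Every point $\Spec R\to\BA^1_\dr$ lifts to some $x_0\in\BA^1(R)$. The lifts of this point to
$J(B)$ then form the space
$$\lim_m B(R[u]/u^m),\qquad u=x-x_0 .$$

Put $I:=J(\BA^1)$. It is a ring object over $\BA^1_\dr$, and its pullback to $\BA^1$ is $\BA^1\times\BA^\infty$, with the
Taylor coefficients as coordinates. By adjunction, a regular function on an open subset of $\BP^1\times\BA^1$ defines a
map to $I$ from the corresponding open subset of $\BP^1\times\BA^1_\dr$.

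\sssec{}
We define a prestack $E$ over $\BA^1_\dr$, an endomorphism $\wp$ of $E$, and an automorphism $\sigma$ of $E$ with
$\wp\circ\sigma=\wp$.
\begin{itemize}
\item In characteristic $0$, let $E=I$, let $\wp=d/dx$, and let $\sigma$ be the addition of $1$.
\item In characteristic $p$, let $W$ be the scheme of $p$-typical Witt vectors over $\BF_p$, base changed to $k$. Let
$E=J(W)$, let $\wp=J(\on{Frob}-1)$, and let $\sigma$ be the addition of $1\in W(\BF_p)$.
\end{itemize}
In the second case, the Witt coordinates identify $E$ with a product of copies of $I$. So in both cases $E$ has a zero
section, and $I$ acts on $E$ by coordinatewise multiplication. We need no compatibility between this action and $\wp$ or
$\sigma$.

\begin{lem}\label{l:cover}
Let $U$ be a prestack over $\BA^1_\dr$, and put $E_U:=U\times_{\BA^1_\dr}E$. For every affine derived scheme $N$, the map
$$\wp^*:\Maps(E_U,N)\to\Maps(E_U,N)^{h\BZ}$$
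is an isomorphism, where $\BZ$ acts through $\sigma$.
\end{lem}

\begin{proof}
Every $N$ is built from $\BA^1$ by limits, so we may take $N=\BA^1$. Write the target of $\wp:E_U\to E_U$ as a colimit of
affine schemes. It then suffices to prove the following: for each $\Spec R\to E$, the fiber of $\wp$ is an affine scheme
$\Spec R'$, and
\begin{equation}\label{e:fiber}
R\to R'\xrightarrow{\ \sigma-1\ }R'
\end{equation}
is a fiber sequence.

In characteristic $0$, we have $\wp(\sum y_iu^i)=\sum(i+1)y_{i+1}u^i$. So $R'=R[y_0]$, with $\sigma(y_0)=y_0+1$. On
$k[y_0]$, the difference operator is surjective with kernel $k$, which gives \eqref{e:fiber}.

In characteristic $p$, the map $\on{Frob}-1$ is the limit of the Lang isogenies $W_n\to W_n$. These are finite \'etale
Galois covers, with group $\BZ/p^n$ generated by the addition of $1$. Since they are \'etale, $J(W_n)\to J(W_n)$ is, after
pullback to $\BA^1$, their base change along evaluation at $u=0$. Thus $\Spec R'\to\Spec R$ is a $\BZ_p$-torsor.

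After a faithfully flat base change, $R'=R\otimes C(\BZ_p,\BF_p)$, where $C$ denotes locally constant functions and $\sigma$
acts by translation. On $C(\BZ_p,\BF_p)$, the kernel of $\sigma-1$ consists of the constants. The operator is surjective,
because the partial sums of a function of period $p^n$ have period $p^{n+1}$. This gives \eqref{e:fiber}.
\end{proof}

\ssec{Proof of Proposition \ref{p:one}}

\sssec{Step 1}
Write $Y=Y_\Psi$. The members $F\in\Psi(T)$ that contain $T\times(X-V)$ are cofinal, and we use only these. For them, $f$
induces a map $U_{T,F}\to\BA^1_\dr$. Define $M\in\CP$ by
$$M(T):=\colim_F\,\Maps\Bigl(U_{T,F}\underset{\BA^1_\dr}\times E,\ N\Bigr).$$
The projection from $E$ and its zero section induce maps
$$Y\xrightarrow{\ c\ }M\xrightarrow{\ r\ }Y,\qquad r\circ c=\id .$$

Fix a point $y:S\to Y$. Any object receiving a map from $Y$ becomes, after multiplication by $S$, a pointed object over $S$.
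For a map $g$ between two objects under $Y$, let $\Fib(g)$ be the fiber of the resulting map of pointed objects. We must show
that $S\times Y$ is negligible.

\sssec{Step 2}
We show that $\Fib(c)$ is negligible. Consider the function
$$t=\frac{ax}{ax+b}$$
on the complement of $\{ax+b=0\}$ in $\BP^1\times\BA^1$, where $[a:b]$ are homogeneous coordinates. It equals $1$ over $[1:0]$
and $0$ over $[0:1]$. It defines a map $\tau$ to $I$ from the corresponding open subset of $\BP^1\times\BA^1_\dr$.

For $s=[a:b]:T\to\BP^1$, put $D_s:=\{af+b=0\}\subset T\times V$. The function $f$ takes at most one value on each geometric
fiber of $D_s$. So $D_s\cup(T\times(X-V))$ is a closed subset belonging to $\Psi_{V,f}(T)$, and hence $F\cup D_s\in\Psi(T)$. The
pullback of $\tau$ is a map $\tau_s:U_{T,F\cup D_s}\to I$ over $\BA^1_\dr$.

Define $h:\BP^1\times M\to M$ by
$$h(s,m)(v,\epsilon):=m\bigl(v,\ \tau_s(v)\cdot\epsilon\bigr),\qquad v\in U_{T,F\cup D_s},\quad\epsilon\in E .$$
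This is functorial in $T$ and $F$, since it is precomposition with a base change of one fixed map, multiplication by $\tau$.

Multiplication by $\tau$ preserves both the projection from $E$ and the zero section. So $h$ is a family of pointed
endomorphisms of $M$ over $Y$. Its member at $[1:0]$ is $\id$, and its member at $[0:1]$ is $c\circ r$. Base change along $y$ and
Lemma \ref{l:homotopy} show that $\Fib(r)$ is negligible. As $r\circ c=\id$, we have $\Fib(c)\simeq\Omega\Fib(r)$, which is
negligible as well.

\sssec{Step 3}
Let $\BZ$ act on $M$ through $\sigma$, and trivially on $Y$. Then $c$ is equivariant. Homotopy fixed points for $\BZ$ are
equalizers, so they commute with the colimit over $F$. Lemma \ref{l:cover} therefore gives an isomorphism
$$\wp^*:M\xrightarrow{\ \sim\ }M^{h\BZ}.$$
Since $\wp$ and $\sigma$ are maps over $\BA^1_\dr$, the composite $\wp^*\circ c$ agrees with
$$Y\xrightarrow{\ \delta\ }Y^{h\BZ}\xrightarrow{\ c^{h\BZ}\ }M^{h\BZ}.$$
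Here $Y^{h\BZ}$ is the free loop space of $Y$, and $\delta$ is the inclusion of constant loops. The fibers of these two maps and
of their composite form a fiber sequence
$$\Fib(\delta)\to\Fib(c)\to\Fib(c)^{h\BZ}.$$
The middle term is negligible by Step 2. The last term is a finite limit of copies of it, so it is negligible by
Lemma \ref{l:negl}(c). By Lemma \ref{l:negl}(b), $\Fib(\delta)$ is negligible.

Finally, $\delta$ is a section of the evaluation map $Y^{h\BZ}\to Y$, whose fiber is $\Omega(S\times Y)$. Hence
$\Fib(\delta)\simeq\Omega^2(S\times Y)$. By Lemma \ref{l:negl}(a), $S\times Y$ is negligible. This proves
Proposition \ref{p:one}, and with it Theorem \ref{t:main}. \qed

\section{Applications and a converse}\label{s:appl}

\ssec{The full Hecke groupoid}

\sssec{}
Let $\Phi$ be admissible. The \v Cech nerve of $\CS(\CZ)\to\CS_\Phi(\CZ)$ is the groupoid $\on{Hecke}$ of all modifications with
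support in $\Phi$. Its de Rham prestack is a groupoid acting on $\CS(\CZ)_\dr$.

\begin{cor}\label{c:full Hecke}
For every $\CZ$, pullback is an equivalence
$$\sD(\CS(\CZ)_\dr)^{\on{Hecke}_\dr}\simeq\sD(\CS(\CZ))^{\on{Hecke}}.$$
\end{cor}

\begin{proof}
Let $Y'$ be the image of $\CS(\CZ)$ in $Y:=\CS_\Phi(\CZ)$. The two categories are $\sD(Y'_\dr)$ and $\sD(Y')$. Consider the
factorization
$$Y'\to(Y'/Y)_\dr\to Y'_\dr .$$
The first map is a monomorphism and a nil-isomorphism, hence a local isomorphism. The second is a base change of $Y\to Y_\dr$, so
Theorem \ref{t:main} applies to it.
\end{proof}

\ssec{Uniformization}

\sssec{}
Let $k$ be algebraically closed of characteristic $0$, let $X$ be a smooth connected projective curve, and let $G$ be a connected
reductive group. Let $\Gr(T,\ux)$ classify $G$-bundles on $T\times X$ trivialized away from $\Gamma_{\ux}$, and put
$$K(T,\ux):=\Maps(T\times X-\Gamma_{\ux},\,G).$$
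We use two known results.
\begin{itemize}
\item The pullback $\Vect\to\Dmod(K_\Ran)$ is fully faithful. This is the main theorem of \cite{Ga1}.
\item For a classical scheme $T$, a $G$-bundle on $T\times X$ becomes Zariski locally trivial after an \'etale cover of $T$
\cite[Theorem 2]{DS}.
\end{itemize}

\begin{cor}\label{c:unif}
The functors $\Vect\to\IndCoh(K_\Ran)$ and $\IndCoh(\Bun_G)\to\IndCoh(\Gr_\Ran)$ are fully faithful.
\end{cor}

\begin{proof}
By Proposition \ref{p:non-unital}, we may replace $\Ran$ by $\gen$, both in the statement and in the first result quoted above.
Thus $\Vect\to\Dmod(K_\gen)$ is fully faithful. It remains so after tensoring with the dualizable category $\IndCoh(T)$.

Now $K_\gen=\CS_{\Phi_\Ran}(\CZ)$, where $\CZ$ is the Weil restriction of $G\times X$ to $X_\dr$. By Theorem \ref{t:main},
$$\IndCoh(T)\otimes\Dmod(K_\gen)\simeq\IndCoh(T\times(K_\gen)_\dr)\simeq\IndCoh(T\times K_\gen).$$
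So $\IndCoh(T)\to\IndCoh(T\times K_\gen)$ is fully faithful for every $T\in\CA$. Taking $T=\on{pt}$ gives the first assertion.

Let $T\to\Bun_G$ be a point. By the second quoted result and Proposition \ref{p:Ran adm}, locally on $T$ the bundle is trivial on the
classical truncation of $T\times X-\Gamma_{\ux}$, for some non-empty $\ux$. This scheme is affine and $G$ is smooth, so the
trivialization extends to $T\times X-\Gamma_{\ux}$. Hence, locally on $T$,
$$T\times_{\Bun_G}\Gr_\gen\simeq T\times K_\gen .$$
The second assertion now follows from (D1), since a limit of fully faithful functors is fully faithful.
\end{proof}

\ssec{Properness is necessary}

\begin{prop}\label{p:converse}
Let $k$ be algebraically closed, and let $X$ be separated but not proper. Then there is a prestack $\CZ$ over $X_\dr$ for which the functor
$$\Dmod(\CS(\CZ))\to\IndCoh(\CS(\CZ))\underset{\IndCoh(\CS(\CZ)\times\Ranu)}\times\IndCoh(H_{\Ranu})$$
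is not full.
\end{prop}

\begin{proof}
Choose a compactification of $X$, and in it an irreducible curve that meets both $X$ and the boundary. Normalizing, we obtain a
smooth projective curve $\overline C$, a non-empty open $C\subsetneq\overline C$, and a finite map $C\to X$. Fix a point
$\infty\in\overline C-C$ and a local coordinate $u$ at $\infty$.

Let $\CZ$ be the Weil restriction of $\BA^1\times C$ along $C\to X_\dr$. A section of $\CZ$ over $U_{T,\Gamma_{\ux}}$ is a function on
$T\times C-F$, where $F$ is the preimage of $\Gamma_{\ux}$. The set $F$ is finite over $T$. It is therefore closed in
$T\times\overline C$ and disjoint from $T\times\{\infty\}$. So the function has a Laurent expansion in $\CO(T)(\!(u)\!)$, compatibly with
base change and with enlarging $\ux$. The constant term of the expansion defines a map $\lambda:H_\gen\to\BA^1$.

By Sect. \ref{sss:proof a}, the target category is $\IndCoh(H_\gen)$. Multiplication by $\lambda$ is an endomorphism of its dualizing
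object. Restrict it along the point $\Spec k[\varepsilon]/\varepsilon^2\to\CS(\CZ)$ given by the constant function $\varepsilon$. The result is
multiplication by $\varepsilon$. On the other hand, the composite of this point with $\CS(\CZ)\to\CS(\CZ)_\dr$ factors through $\Spec k$. So
every endomorphism coming from $\Dmod(\CS(\CZ))$ restricts to a scalar in $k$.
\end{proof}

\end{document}
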